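\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\Omf}{\partial\Omega}
\newcommand{\Omb}{\bar{\Omega}}
\newcommand{\fii}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\U}{\mathtt{U}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Modulus of continuity for complex Hessian equations]{A short proof of the modulus of continuity estimate for complex Hessian equations}
\author{Claude}
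\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Charabati's estimate for the modulus of continuity of the solution to the complex Hessian equation with continuous data in a strongly $m$-pseudoconvex domain. At each scale we use one explicit smooth barrier, which need not attain the boundary values. The estimate obtained in this way is slightly stronger than the original one.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\leq m\leq n$ and a smoothly bounded domain $\Om\Subset\C^n$. For data $\fii\in\Cc(\Omf)$ and $0\leq f\in\Cc(\Omb)$, the Dirichlet problem for the complex Hessian equation is
\begin{equation}\label{hess}
\begin{cases}
u\in SH_m(\Om)\cap\Cc(\Omb),\\
(dd^cu)^m\wedge\beta^{n-m}=f\beta^n & \text{in }\Om,\\
u=\fii & \text{on }\Omf.
\end{cases}
\end{equation}
Here $\beta=dd^c|z|^2$, and $SH_m(\Om)$ is the cone of $m$-subharmonic functions.

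The extreme cases are the Poisson equation ($m=1$) and the complex Monge--Amp\`ere equation ($m=n$). For the latter, Bedford and Taylor \cite{BT76} proved existence and H\"older regularity in strongly pseudoconvex domains.

For general $m$, smooth solutions were found by Li \cite{Li04} and weak solutions were introduced by B\l ocki \cite{Bl05}. When $\Om$ is strongly $m$-pseudoconvex, \eqref{hess} has a unique solution $\U$, by Dinew and Ko\l odziej \cite{DK14}. H\"older estimates were obtained by Lu \cite{Lu13} and Nguyen \cite{N14}.

Write $\omega_\psi(t)=\sup_{|x-y|\leq t}|\psi(x)-\psi(y)|$, where $x,y$ range over the set on which $\psi$ is given. The main theorem of Charabati \cite[Theorem 1.1]{Ch16} is the sharp estimate
\begin{equation}\label{char}
\omega_\U(t)\leq\tau\,\big(1+\|f\|_{L^\infty}^{1/m}\big)\max\big\{\omega_\fii(t^{1/2}),\ \omega_{f^{1/m}}(t),\ t^{1/2}\big\},
\end{equation}
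with $\tau$ depending only on $\Om$. We prove it in the following form.

\begin{theorem}\label{main}
Let $\Om\Subset\C^n$ be a smoothly bounded strongly $m$-pseudoconvex domain, $\fii\in\Cc(\Omf)$ and $0\leq f\in\Cc(\Omb)$. Let $\omega\geq\omega_\fii$ be a nondecreasing subadditive function on $[0,\infty)$. Then for all $t>0$,
\begin{equation}\label{est}
\omega_\U(t)\leq C\Big(\omega(t^{1/2})+\omega_{f^{1/m}}(t)+t\,\|f\|_{L^\infty}^{1/m}\Big),
\end{equation}
where $C$ depends only on $\Om$. If $\Omf$ is connected, as it always is when $m\geq2$, then \eqref{est} also holds with $\omega=\omega_\fii$, whether or not $\omega_\fii$ is subadditive.
\end{theorem}

Only $t\leq d:=\operatorname{diam}\Om$ matters, and then $t\leq d^{1/2}t^{1/2}$. So \eqref{est} with $\omega=\omega_\fii$ implies \eqref{char}. In \cite{Ch16} moduli of continuity are subadditive by definition and $\omega_\fii$ is treated as one; this is the setting of the first assertion. The second assertion removes that convention, except when $m=1$ and $\Omf$ is disconnected. In that case \eqref{char} is false without it (Example \ref{shell}).

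The proof in \cite{Ch16} builds a subsolution and a supersolution which equal $\fii$ on $\Omf$ and have a controlled modulus of continuity. It composes $B\rho-|z-\xi|^2$, where $\rho$ is a defining function and $\xi\in\Omf$, with a convex function made from the concave majorant of $\omega_\fii$. The resulting local barriers are glued to constants, and their envelope over $\xi$ is handled by Choquet's lemma. The same local barriers are used in \cite{Ch15} and adapted in \cite{DDT19}.

None of this construction is needed. To estimate $\omega_\U(t)$ for one value of $t$, we can afford to miss the boundary values by $\ep=\omega(t^{1/2})$. The single function
\[
b(z)=\big(K+\|f\|_{L^\infty}^{1/m}\big)\rho(z)-K|z-\xi|^2-\ep,
\]
with $K$ of order $\ep/t$, then bounds $\U-\fii(\xi)$ on both sides and on all of $\Omb$. Barriers with a tolerance $\ep$ are classical in Perron's method \cite[\S2.8]{GT}; the point here is that matching $\ep$ and $K$ to the scale gives the sharp bound. We pass from the boundary to the interior, as \cite{Ch16} does, by the translation argument of Walsh \cite{Wa69} and Bedford--Taylor \cite{BT76}. The inequality required for that step is proved in Section 2.

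The second theorem of \cite{Ch16}, on densities in $L^p$, is a separate result and is not discussed here.

\section{Preliminaries}

For a Hermitian $n\times n$ matrix $A$, let $\sigma_k(A)$ be the $k$-th elementary symmetric function of its eigenvalues. Put $\Gamma_m=\{\sigma_1\geq0,\dots,\sigma_m\geq0\}$ and
\[
S(A)=\Big(\sigma_m(A)\big/\tbinom nm\Big)^{1/m}\ \text{ for }A\in\Gamma_m,\qquad S(A)=0\ \text{ otherwise}.
\]
By G\aa rding \cite{G59}, $\Gamma_m$ is a convex cone, $\sigma_m$ vanishes on its boundary, and
\begin{equation}\label{gar}
S(A+A')\geq S(A)+S(A'),\qquad A,A'\in\Gamma_m.
\end{equation}
In particular $S$ is continuous, and $S(I)=1$.

Write $\Hess q=(\partial^2q/\partial z_j\partial\bar z_k)$ and $H_m(u)=(dd^cu)^m\wedge\beta^{n-m}$. A $\Cc^2$ function $q$ is $m$-subharmonic ($m$-sh) if and only if $\Hess q\in\Gamma_m$ everywhere, and then $H_m(q)=S(\Hess q)^m\beta^n$. We use the following standard facts. For the first two see \cite{Bl05} or \cite[\S1]{DK14}, and for the third see \cite[Proposition 3.2.10$'$]{H94}.
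\begin{enumerate}[(a)]
\item The $m$-sh functions are subharmonic, and they form a convex cone which is stable under translation and under the standard regularization $u\mapsto u_\eta$. On continuous $m$-sh functions, $H_m$ is weakly continuous under locally uniform convergence.
\item \emph{Comparison principle.} Let $u,v\in\Cc(\bar D)$ be $m$-sh in a bounded open set $D$. If $H_m(v)\geq H_m(u)$ in $D$ and $v\leq u$ on $\partial D$, then $v\leq u$ in $D$.
\item A continuous function $v$ is subharmonic if $\Delta q(a)\geq0$ whenever $q$ is $\Cc^2$ and $v-q$ has a local maximum at $a$.
\end{enumerate}

The next proposition is \eqref{gar} with $A'=sI$, for nonsmooth functions. The case we need also follows at once from the mixed Hessian inequality of \cite[\S2]{DK14}. We prove it directly, so as to rely on (a)--(c) only. The first step comes from the viscosity method of \cite{EGZ11,Lu13}, also used in \cite[Proposition 2.6]{Ch16}. The second is a separation argument as in \cite{HL13}.

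\begin{proposition}\label{add}
Let $u$ be a continuous $m$-sh function with $H_m(u)\geq g^m\beta^n$, where $g\geq0$ is continuous. Then $H_m(u+s|z|^2)\geq(g+s)^m\beta^n$ for every $s\geq0$.
\end{proposition}

\begin{proof}
Replacing $g$ by its infimum on arbitrarily small balls, we may assume that $g$ is a constant $c$. It suffices to show that $\Hess u_\eta$ takes values in the closed convex set $\F=\{A\in\Gamma_m: S(A)\geq c\}$, for we can then apply \eqref{gar} and let $\eta\to0$. This is clear if $c=0$, so let $c>0$.

First, if $q$ is $\Cc^2$ and $u-q$ has a local maximum at $a$, then $\Hess q(a)\in\F$. Otherwise, by continuity of $S$, there is $r>0$ with $0<S(\Hess q(a)+rI)<c$. Then $\tilde q=q+r|z-a|^2$ is $m$-sh near $a$, with $H_m(\tilde q)\leq H_m(u)$. By (b), $(u-\tilde q)(a)\leq\max_{\partial B}(u-\tilde q)$ for all small balls $B$ centered at $a$. But $u-\tilde q$ has a strict local maximum at $a$.

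Now suppose that some value $A$ of $\Hess u_\eta$ lies outside $\F$. Choose a Hermitian matrix $P$ and a real number $\gamma$ with
\[
\tr(PA)<\gamma\leq\tr(PA')\qquad\text{for all }A'\in\F.
\]
Since $\F$ is stable under adding nonnegative matrices, $P\geq0$. Since $\tr\geq0$ on $\F$, we may add a small multiple of $I$ to $P$ and assume $P>0$. Then $\Lambda=\tr(P\Hess\,\cdot\,)$ is the Laplacian in suitable linear coordinates. The first step and (c), applied to $u-\gamma|z|^2/\tr P$, give $\Lambda u\geq\gamma$ in the sense of distributions. Hence $\Lambda u_\eta\geq\gamma$, contradicting $\tr(PA)<\gamma$.
\end{proof}

\begin{definition}
The domain $\Om$ is \emph{strongly $m$-pseudoconvex} if it has a defining function $\rho$, smooth near $\Omb$, such that $\sigma_k(\Hess\rho)>0$ on $\Omb$ for $1\leq k\leq m$.
\end{definition}

After multiplying $\rho$ by a large constant, we have $\Hess\rho-I\in\Gamma_m$ on $\Omb$. We fix such a $\rho$, and let $L$ be its Lipschitz constant on $\Omb$.

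The following lemma serves only to dispense with the subadditivity of $\omega_\fii$.

\begin{lemma}\label{conn}
If $\Om$ is strongly $m$-pseudoconvex and $m\geq2$, then $\Omf$ is connected.
\end{lemma}

\begin{proof}
By the Jordan--Brouwer theorem, each component of $\Omf$ is the whole boundary of a component of $\C^n\setminus\Omb$. So if $\Omf$ is disconnected, $\C^n\setminus\Omb$ has a bounded component $G$. Let $p\in\partial G$ maximize $|z|$ on $\bar G$. Near $p$ we have $G=\{\rho>0\}$, so the restriction of $\rho$ to the complex hyperplane $p+p^\perp$ has a local maximum at $p$. The eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ of $\Hess\rho(p)$ therefore satisfy $\lambda_2\leq0$, whence $0<\sigma_1\leq\lambda_1$. This contradicts $\sigma_1^2=\sum\lambda_j^2+2\sigma_2>\lambda_1^2$.
\end{proof}

\section{The modulus of continuity of the solution}

Put $g=f^{1/m}$ and $M=\max_{\Omb}g$. All that we use about $\fii$ is a bound of the form
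\begin{equation}\label{quad}
|\fii(\zeta)-\fii(\xi)|\leq\ep+K|\zeta-\xi|^2\qquad\text{for all }\zeta,\xi\in\Omf,
\end{equation}
with constants $\ep,K\geq0$.

\begin{lemma}\label{mod}
In both cases of Theorem \ref{main} there is $\kappa\geq1$, depending only on $\Om$, such that \eqref{quad} holds for every $t>0$ with $\ep=\omega(t^{1/2})$ and $K=\kappa^2\ep/t$.
\end{lemma}

\begin{proof}
Let $N=\lceil\kappa|\zeta-\xi|/t^{1/2}\rceil$. Since $\lceil x\rceil\leq1+x^2$ for $x\geq0$, it is enough to show that $|\fii(\zeta)-\fii(\xi)|\leq N\omega(t^{1/2})$. If $\omega$ is subadditive, this holds with $\kappa=1$. If the smooth compact hypersurface $\Omf$ is connected, there is $\kappa$ such that any $\zeta,\xi$ are joined in $\Omf$ by a path of length at most $\kappa|\zeta-\xi|$. Cut it into $N$ arcs of length at most $t^{1/2}$. Between the ends of each arc, $\fii$ changes by at most $\omega_\fii(t^{1/2})$.
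\end{proof}

\begin{proposition}\label{barrier}
If \eqref{quad} holds, then for all $\xi\in\Omf$ and $z\in\Omb$,
\[
|\U(z)-\fii(\xi)|\leq\ep+K|z-\xi|^2+(K+M)|\rho(z)|.
\]
\end{proposition}

\begin{proof}
Let $b(z)=(K+M)\rho(z)-K|z-\xi|^2-\ep$. Since
\[
\Hess b=(K+M)(\Hess\rho-I)+MI,
\]
the function $b$ is $m$-sh, and $H_m(b)\geq M^m\beta^n\geq H_m(\U)$ by \eqref{gar}. On $\Omf$ we have $b\leq-|\fii-\fii(\xi)|$. The comparison principle gives $\fii(\xi)+b\leq\U$. The maximum principle for the subharmonic function $\U+b$ gives $\U+b\leq\fii(\xi)$. Thus $|\U-\fii(\xi)|\leq-b$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We may assume that $0\in\Om$. We may also assume $t\leq d$, since $\omega_\U$ is constant on $[d,\infty)$. Let $\ep,K$ satisfy \eqref{quad}, and set
\[
E=\ep+Kt^2+(K+M)Lt,\qquad s=\omega_g(t).
\]
By Proposition \ref{barrier}, $|\U(x)-\U(y)|\leq E$ whenever $x,y\in\Omb$, $|x-y|\leq t$, and one of the two points lies on $\Omf$.

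For $|h|\leq t$, let $D=\{z\in\Om: z+h\in\Om\}$ and
\[
v(z)=\U(z+h)+s(|z|^2-d^2)-E,\qquad z\in\bar D.
\]
If $z\in\partial D$, then $z$ or $z+h$ lies on $\Omf$, so $v(z)\leq\U(z)$. In $D$, Proposition \ref{add} gives
\[
H_m(v)\geq\big(g(\cdot+h)+s\big)^m\beta^n\geq g^m\beta^n=H_m(\U).
\]
By the comparison principle $v\leq\U$ in $D$, and so $\U(z+h)-\U(z)\leq E+d^2s$ there. As $h$ is arbitrary,
\begin{equation}\label{master}
\omega_\U(t)\leq\ep+(d+L)Kt+LMt+d^2\omega_g(t).
\end{equation}
With $\ep$ and $K$ from Lemma \ref{mod}, this becomes
\[
\omega_\U(t)\leq\big(1+\kappa^2(d+L)\big)\,\omega(t^{1/2})+LMt+d^2\omega_g(t),
\]
which is \eqref{est}. The statement about $m\geq2$ is Lemma \ref{conn}.
\end{proof}

Taking for $\omega(r)$ a multiple of $r^{2\alpha}$, we recover \cite[Corollary 3.4]{Ch16}.

\begin{corollary}
If $\fii\in\Cc^{0,2\alpha}(\Omf)$ and $f^{1/m}\in\Cc^{0,\alpha}(\Omb)$, with $0<\alpha\leq1/2$, then $\U\in\Cc^{0,\alpha}(\Omb)$.
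\end{corollary}

For $m\geq2$, the square root in \eqref{est} cannot be improved \cite[Example 3.5]{Ch16}. We end with the one case in which $\omega$ cannot be replaced by $\omega_\fii$.

\begin{example}\label{shell}
Let $m=1$ and $\Om=\{n<|z|^2<n+1\}$. The defining function $(|z|^2-n)(|z|^2-n-1)$ is strictly subharmonic on $\Omb$, so $\Om$ is strongly $1$-pseudoconvex. Take $f=0$, and let $\fii$ equal $0$ on the inner sphere and $N>0$ on the outer one. For a fixed small $t>0$ we have $\omega_\fii(t^{1/2})=0$, so the right side of \eqref{char} is $\tau t^{1/2}$. The left side is a fixed positive multiple of $N$. Hence \eqref{char} fails for large $N$.

The correct bound for a disconnected boundary follows from \eqref{master}. Let $d_0$ be the least distance between two components of $\Omf$. Apply Lemma \ref{mod} on each component and increase $K$ by $d_0^{-2}\osc\fii$. Then \eqref{quad} holds, and we obtain \eqref{est} with $\omega=\omega_\fii$ and the additional term $Ct\osc\fii$.
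\end{example}

\end{document}
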